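\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\F}{\mathcal F}
\newcommand{\Fq}{\mathbb F_q}
\def\rmlabel{\upshape({\itshape\roman*\,})}
\def\alabel{\upshape({\itshape\alph*\,})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\title{Infinitely many growth rates in induced poset saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The induced saturation number $\operatorname{sat}^*(n,P)$ of a poset $P$ is the least size of a family of subsets of $[n]$ that is maximal subject to having no induced copy of $P$. Freschi, Piga, Sharifzadeh and Treglown proved that it is either bounded or of order at least $\sqrt n$, and Ivan and Jaffe recently showed that the order $\sqrt n$ occurs, alongside the orders $1$ and $n$. We prove that infinitely many orders of growth occur: for every integer $s\geq 3$ there is a poset $P$ of height two with $\operatorname{sat}^*(n,P)=\Theta(n^{s/(2s-1)})$. In particular, there is no gap in the possible exponents above $1/2$.

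The poset is the disjoint union of a fork and an inverted fork. The lower bound is a reduction to the K\H{o}v\'ari--S\'os--Tur\'an theorem. For the upper bound we construct dense $K_{s,t+1}$-free graphs that decompose into copies of $K_{2s-2,t}$.
\end{abstract}

\maketitle

\section{Introduction}

A saturation problem asks how small a structure can be if it avoids a given configuration, while every extension of it contains one. This paper concerns the version for induced subposets of the Boolean lattice, which was introduced by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan~\cite{fkkm}.

Families of sets are ordered by inclusion. Given a finite poset $P$, a family $\F\subseteq 2^{[n]}$ is \emph{induced $P$-free} if none of its subfamilies is isomorphic to $P$. It is \emph{induced $P$-saturated} if it is induced $P$-free and no family $\F\cup\{S\}$ with $S\in 2^{[n]}\setminus\F$ is. We write $\sat^*(n,P)$ for the least size of an induced $P$-saturated family in $2^{[n]}$.

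The central problem of the area is to find out in which ways $\sat^*(n,P)$ can grow with $n$. Bastide, Groenland, Ivan and Johnston~\cite{bgij} showed that the growth is at most polynomial. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os~\cite{klmpp} proved that an unbounded saturation number is at least $\log_2 n$, and conjectured that it is at least $n+1$. Freschi, Piga, Sharifzadeh and Treglown obtained the following bound.

\begin{theorem}\cite{fpst}\label{thm:fpst}
If $P$ is a poset for which $\sat^*(n,P)$ is unbounded, then $\sat^*(n,P)\geq\min\{2\sqrt n,n/2+1\}$ for every $n$.
\end{theorem}

Ivan and Jaffe~\cite{four} proved that the saturation number is bounded or linear whenever $P$ has at most four elements. They then disproved the conjecture, by showing that the order of magnitude in Theorem~\ref{thm:fpst} is correct.

\begin{theorem}\cite{false}\label{thm:ij}
There is a poset $P$ with five elements such that $\sat^*(n,P)=\Theta(\sqrt n)$.
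\end{theorem}

This leaves open the possibility that the conjectured dichotomy can be repaired by allowing a few more growth rates. Our main result shows that no finite list suffices.

Let $V_s$ be the poset consisting of one element lying below $s$ pairwise incomparable elements, and let $\Lambda_r$ be the dual of $V_r$. We write $P_{s,r}$ for the disjoint union of $V_s$ and $\Lambda_r$, with no relations between the two parts (see Figure~\ref{fig}).

\begin{theorem}\label{thm:main}
For every integer $s\geq 3$ there is an $r_0$ such that, for every fixed $r\geq r_0$,
\[
\sat^*(n,P_{s,r})=\Theta\big(n^{s/(2s-1)}\big).
\]
\end{theorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\foreach \x in {-1,0,1}{\draw (0,0)--(\x,1.3);\fill (\x,1.3) circle (2.5pt);}
\fill (0,0) circle (2.5pt);
\foreach \x in {3,4,5,6,7}{\draw (5,1.3)--(\x,0);\fill (\x,0) circle (2.5pt);}
\fill (5,1.3) circle (2.5pt);
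\end{tikzpicture}
\caption{The Hasse diagram of $P_{3,5}$.}\label{fig}
\end{figure}

So each of $\frac35,\frac47,\frac59,\dots$ is the exponent of a single poset of height two. These exponents decrease to $\frac12$, and hence the gap in Theorem~\ref{thm:fpst} is not followed by a second one. At the end of~\cite{false}, Ivan and Jaffe report a claim, made by an AI system and not verified there, that the orders $n^{2/3}$ and $n^{3/5}$ occur; neither the posets nor proofs are given. We know of no earlier published proof that any order other than $1$, $\sqrt n$ and $n$ occurs.

The lower bound in Theorem~\ref{thm:main} does not require $r$ to be large.

\begin{theorem}\label{thm:lower}
For all fixed $s\geq 3$ and $r\geq 2$ we have $\sat^*(n,P_{s,r})=\Omega(n^{s/(2s-1)})$.
\end{theorem}

As in~\cite{msw,fpst}, we study the graph formed by the pairs $A,B$ in a saturated family with $|A\setminus B|=1$. For an arbitrary set system this graph can be complete bipartite, which is the barrier at $\sqrt n$ identified in~\cite{fpst}. We show that if it is dense enough to force copies of $K_{s,r}$, then one of these copies extends to an induced copy of $P_{s,r}$.

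For the upper bound, the elements of the ground set are complete bipartite subgraphs of a dense $K_{s,r}$-free graph, each of them one vertex short of containing $K_{s,r}$. They are supplied by the following Tur\'an-type result.

\begin{theorem}\label{thm:turan}
Fix $s\geq 3$ and a sufficiently large integer $t$. For every sufficiently large $n$ there are an integer $q=\Theta(n^{1/(2s-1)})$ and a bipartite graph $G$ on $O(q^s)$ vertices with the following properties. The vertex classes are $X$ and $Y$, and $Y$ is partitioned into sets $Y_1,\dots,Y_{2s-2}$. The edges are partitioned into exactly $n$ complete bipartite graphs, called \emph{blocks}, each of which has $t$ vertices in $X$ and one vertex in each $Y_i$. Moreover,
\begin{enumerate}[label=\rmlabel]
\item\label{G1} any $s$ vertices of $Y$ have at most $t$ common neighbours, and at most $t/(4s)$ if two of them lie in the same $Y_i$;
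\item\label{G2} any two vertices of $Y$ lie together in at most one block;
\item\label{G3} every vertex has degree $O(q^{s-1})$, and any two vertices have $O(q^{s-2})$ common neighbours;
\item\label{G4} for every set $M$ of at most half of the vertices, $\Omega(q^{s-1}|M|)$ blocks meet both $M$ and its complement.
\end{enumerate}
\end{theorem}

The proof uses the random algebraic method of Blagojevi\'c, Bukh and Karasev~\cite{bbk} and Bukh~\cite{bukh}, in the form based on B\'ezout's theorem that appears in~\cite{conlon,bukh2}. The family that we build from $G$ is related to the grid of~\cite[Example~3.1]{fpst} and to the construction in~\cite{false}. It consists mainly of `rows' and complements of `columns', and as in~\cite{false} it uses a bounded number of additional points and is completed greedily.

\subsection*{Notation}
Implicit constants may depend on $s$, $r$ and $t$, and on nothing else. In a graph, $N(v)$ is the neighbourhood of a vertex $v$, and $e(M,M')$ is the number of edges between $M$ and $M'$. The K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{kst} is used in the following form. If a bipartite graph has classes of sizes $a$ and $b$, and no $s$ vertices of the first class have $r$ common neighbours, then its number of edges is at most
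\begin{equation}\label{eq:kst}
r^{1/s}\,a\,b^{1-1/s}+sb.
\end{equation}

Given $s,r\geq2$, we call $(L,\mathcal U;\mathcal D,W)$ a \emph{witness} if
\begin{itemize}
\item $\mathcal U$ is an antichain of $s$ supersets of $L$, and $\mathcal D$ is an antichain of $r$ subsets of $W$;
\item $L\not\subseteq W$, and no member of $\mathcal D$ is contained in a member of $\mathcal U$.
\end{itemize}
The witnesses are exactly the induced copies of $P_{s,r}$. Indeed, in a witness $L\notin\mathcal U$ and $W\notin\mathcal D$, since $s,r\geq 2$. An inclusion of a member of $\mathcal U\cup\{L\}$ in a member of $\mathcal D\cup\{W\}$ would give $L\subseteq W$. An inclusion in the other direction would put a member of $\mathcal D$ inside a member of $\mathcal U$.

\section{The proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $P:=P_{s,r}$, let $\F\subseteq 2^{[n]}$ be induced $P$-saturated, and put $m:=|\F|$. As $P$ has no least and no greatest element, $\emptyset,[n]\in\F$. For $j\in[n]$, a \emph{$j$-top} is a set that is maximal among the members of $\F$ not containing $j$. A \emph{$j$-bottom} is a set that is minimal among the members of $\F$ containing $j$.

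The first lemma is a form of the twin argument of~\cite{fkkm}; see also~\cite{fpst}.

\begin{lemma}\label{lem:twin}
For every $j$-top $T$ there is a $j$-bottom $A$ with $A\setminus T=\{j\}$. For every $j$-bottom $A$ there is a $j$-top $T$ with $A\setminus T=\{j\}$.
\end{lemma}

\begin{proof}
Let $T$ be a $j$-top and $S:=T\cup\{j\}$. It suffices to find a member of $\F$ that contains $j$ and lies in $S$, since we may then pass to a $j$-bottom inside it. Suppose there is none. Then $S\notin\F$, and every member of $\F$ contained in $S$ is contained in $T$. By maximality, every member of $\F$ that strictly contains $T$ contains $S$. So $S$ and $T$ are related in the same way to every member of $\F\setminus\{T\}$.

Take an induced copy of $P$ in $\F\cup\{S\}$; it uses $S$. It cannot also use $T$, because no two comparable elements of $P$ are related in the same way to all other elements. Replacing $S$ by $T$ therefore gives an induced copy of $P$ in $\F$, a contradiction. The second statement has the dual proof.
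\end{proof}

Let $C$ be a sufficiently large constant and $\Delta:=\lceil Cm^{1-1/s}\rceil$. It is enough to show that $n\leq 2m\Delta$, so suppose otherwise.

For $J\subseteq[n]$, let $\nu(J)$ be the number of sets that are a $j$-top for some $j\in J$, plus the number that are a $j$-bottom for some $j\in J$. Choose $J$ to maximise $|J|-\Delta\nu(J)$. The maximum is at least $n-2m\Delta>0$, so $J\neq\emptyset$. From now on a \emph{top} is a $j$-top for some $j\in J$, and each such $j$ is a \emph{label} of that top. We define \emph{bottoms} and their labels likewise. Any $k$ tops have at least $\Delta k$ distinct labels between them, since deleting these labels from $J$ decreases $\nu$ by at least $k$. The same holds for bottoms.

Let $\Gamma$ be the bipartite graph whose classes are disjoint copies of the set of bottoms and the set of tops, where $A$ is joined to $T$ if $A\setminus T=\{j\}$ for a common label $j$. By Lemma~\ref{lem:twin} the degree of a vertex is at least its number of labels. Hence $\Gamma$ has minimum degree at least $\Delta$, and no top has more than $m$ labels.

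\begin{claim}\label{claim:basic}
The following hold.
\begin{enumerate}[label=\alabel]
\item\label{Ba} Every neighbourhood in $\Gamma$ is an antichain.
\item\label{Bb} Every chain of tops has at most $m/\Delta$ members.
\item\label{Bc} Every bottom is contained in at least $\Delta^2/(2m)$ tops.
\end{enumerate}
\end{claim}

\begin{proofclaim}
If $T\subseteq T'$ are neighbours of a bottom $A$, then $A\setminus T'\subseteq A\setminus T$, so both differences equal the same $\{j\}$. Then $T$ and $T'$ are both $j$-tops, and so $T=T'$. The argument for the neighbours of a top is the same. This proves~\ref{Ba}. Consequently the tops in a chain have disjoint neighbourhoods, which gives~\ref{Bb}.

For~\ref{Bc}, take $\Delta$ neighbours of a bottom $A$. They have at least $\Delta^2$ labels between them. Each of these neighbours omits exactly one element of $A$, so at least $\Delta^2-\Delta\geq\Delta^2/2$ of the labels lie outside $A$. For every such label $j$, some $j$-top contains $A$, and each top accounts for at most $m$ labels.
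\end{proofclaim}

Let $L$ be a bottom that is contained in as few tops as possible. Let $\mathcal T$ be the set of tops containing $L$, and let $u:=|\mathcal T|$. Since $s\geq3$, Claim~\ref{claim:basic}\ref{Bc} gives
\begin{equation}\label{eq:u}
\frac{u\Delta}{m}\geq\frac{\Delta^3}{2m^2}\geq\frac{C^3}{2}.
\end{equation}
Call a bottom \emph{heavy} if it is contained in more than $3u/4$ members of $\mathcal T$, and \emph{light} otherwise.

\begin{claim}\label{claim:heavy}
Every $T\in\mathcal T$ has at least $\Delta/2$ heavy neighbours.
\end{claim}

\begin{proofclaim}
If not, then $T$ has at least $\Delta/2$ light neighbours. By the choice of $L$, each of them is contained in at least $u/4$ tops outside $\mathcal T$. So some top $W\notin\mathcal T$ contains at least $u\Delta/(8m)$ of them. By~\eqref{eq:u} we can choose a set $\mathcal A$ of $8r$ light neighbours of $T$ that are contained in $W$. This is an antichain by Claim~\ref{claim:basic}\ref{Ba}.

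On average, a member of $\mathcal T$ fails to contain at least $2r$ members of $\mathcal A$. Hence at least $u/7$ members of $\mathcal T$ fail to contain at least $r$ members of $\mathcal A$. It follows that there are an $r$-element set $\mathcal D\subseteq\mathcal A$ and at least $u/(7\cdot 2^{8r})$ members of $\mathcal T$ containing no member of $\mathcal D$. By~\eqref{eq:u} this number exceeds $sm/\Delta$. By Claim~\ref{claim:basic}\ref{Bb} the tops can be partitioned into at most $m/\Delta$ antichains, so among these members of $\mathcal T$ there is an antichain $\mathcal U$ of size $s$. As $L\not\subseteq W$, we have found a witness $(L,\mathcal U;\mathcal D,W)$ in $\F$, a contradiction.
\end{proofclaim}

For each $T\in\mathcal T$ select exactly $\lceil\Delta/2\rceil$ edges joining $T$ to heavy bottoms. Choose two selected edges $AT$ and $A'T'$ independently and uniformly at random. Then $T'$ is uniform in $\mathcal T$ and independent of $A$, so $\mathbb P(A\not\subseteq T')<1/4$. Similarly $\mathbb P(A'\not\subseteq T)<1/4$. We can therefore fix a selected edge $AT$ for which at least $u\Delta/4$ selected edges $A'T'$ satisfy
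\[
A\subseteq T'\qquad\text{and}\qquad A'\subseteq T.
\]
By~\eqref{eq:u} and the choice of $C$, we have $u\Delta/4>r^{1/s}um^{1-1/s}+sm$. So by~\eqref{eq:kst} these edges contain a complete bipartite graph between a set $\mathcal U$ of $s$ tops and a set $\mathcal D$ of $r$ bottoms. Both sets are antichains by Claim~\ref{claim:basic}\ref{Ba}. Since a bottom is never contained in one of its neighbours, $(A,\mathcal U;\mathcal D,T)$ is a witness in $\F$. This contradiction completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:turan}}

Varieties are taken over the algebraic closure of $\Fq$, and the degree of a variety is the sum of the degrees of its irreducible components. We need three standard facts.
\begin{itemize}
\item (B\'ezout's inequality~\cite{heintz}.) The common zero set of polynomials of degrees at most $d_1,\dots,d_k$, where each $d_i\geq 1$, has degree at most $d_1\cdots d_k$.
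\item An affine variety of dimension $\kappa$ and degree $\delta$ has at most $\delta q^\kappa$ points over $\Fq$ (see~\cite{cm}).
\item (Lang--Weil~\cite{lw}.) A fixed absolutely irreducible quasi-projective variety of dimension $\kappa$ defined over $\mathbb F_p$ has $(1+o(1))q^\kappa$ points over $\Fq$, as $q\to\infty$ through powers of $p$.
\end{itemize}
A \emph{random polynomial of degree $d$} is a uniformly random polynomial over $\Fq$ of total degree at most $d$. The next lemma is well known (cf.~\cite{bukh2}).

\begin{lemma}\label{lem:vanish}
Let $Z$ be an irreducible affine variety of dimension at least $\kappa$, let $h$ be a fixed polynomial, and let $g$ be a random polynomial of degree $d$. Then $g+h$ vanishes on $Z$ with probability at most $q^{-\binom{d+\kappa}{\kappa}}$.
\end{lemma}

\begin{proof}
Some $\kappa$ of the coordinates are algebraically independent on $Z$. The $\binom{d+\kappa}{\kappa}$ monomials of degree at most $d$ in these coordinates are linearly independent on $Z$. So once the other coefficients of $g$ are fixed, at most one choice of the coefficients of these monomials makes $g+h$ vanish on $Z$.
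\end{proof}

We also need to know that B\'ezout's bound is attained over $\Fq$ with probability bounded away from zero.

\begin{lemma}\label{lem:split}
Fix $s,k\geq1$ and a prime $p>k$, and let $q$ be a sufficiently large power of $p$. With probability at least $1/(2\cdot(k^s)!)$, a system of $s$ independent random polynomials of degree $k$ in $s$ variables has at least $k^s$ common zeros in $\Fq^s$.
\end{lemma}

\begin{proof}
Let $K:=k^s$, and let $\kappa$ be the number of coefficients of a system $h=(h_1,\dots,h_s)$. Let $Z$ be the quasi-affine variety of tuples $(h,z_1,\dots,z_K)$ in which $z_1,\dots,z_K$ are distinct common zeros of $h$, at each of which the Jacobian determinant of $h$ is non-zero. It is defined over $\mathbb F_p$, and by the Jacobian criterion it is smooth of pure dimension $\kappa$.

The system $h_i=\prod_{a=0}^{k-1}(x_i-a)$, with its zeros listed in any order, is an $\mathbb F_p$-point of $Z$. By smoothness this point lies on exactly one irreducible component. That component is therefore fixed by the Frobenius map, so it is defined over $\mathbb F_p$. By Lang--Weil, $Z$ has at least $q^\kappa/2$ points over $\Fq$. A zero with non-zero Jacobian determinant is isolated, so by B\'ezout's inequality each $h$ has at most $K$ such zeros. Thus each $h$ occurs in at most $K!$ points of $Z$, and the lemma follows.
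\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
Put $d:=s^2$. The numbers $(4sd)^s$ and $(4sd+1)^s$ are coprime and $t$ is large, so we can write
\[
t=k_1^s+\dots+k_\ell^s\qquad\text{with every }k_\mu\in\{4sd,4sd+1\}.
\]
Fix a prime $p>4sd+1$ and let $q$ be a large power of $p$. Let $X$ be the disjoint union of $\ell$ copies $X_1,\dots,X_\ell$ of $\Fq^s$. For $i\in[2s-2]$ let $Y_i:=\{i\}\times\Fq^s\subseteq\Fq^{s+1}$, and let $Y$ be the union of these sets.

Independently for each $\mu\in[\ell]$, choose a polynomial
\[
f_\mu(y;x)=\sum_{|\alpha|\leq s-1}y^\alpha g_{\mu,\alpha}(x),\qquad y=(y_0,\dots,y_s),\quad x=(x_1,\dots,x_s).
\]
Here the $g_{\mu,\alpha}$ are independent random polynomials, of degree $k_\mu$ if $y^\alpha$ is one of $1,y_0,\dots,y_0^{s-1}$, and of degree $d$ otherwise. Let $H$ be the bipartite graph in which $x\in X_\mu$ is joined to $y\in Y$ when $f_\mu(y;x)=0$. The graph $G$ will be a subgraph of $H$.

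\begin{claim}\label{claim:Y}
With probability $1-o(1)$, the graph $H$ satisfies~\ref{G1}, and the vertices of $Y$ satisfy~\ref{G3}.
\end{claim}

\begin{proofclaim}
Fix $\mu$ and distinct $y^1,\dots,y^s\in Y$, and put $F_a:=f_\mu(y^a;\cdot)$. A polynomial of degree at most $s-1$ can take any prescribed values at $s$ distinct points. Hence the parts of $F_1,\dots,F_s$ of degree at most $d$ are independent random polynomials of degree $d$, and they are independent of the terms of higher degree.

Condition on the terms of higher degree and reveal the $F_a$ in turn. The common zero set of $F_1,\dots,F_{a-1}$ has $O(1)$ components. By Lemma~\ref{lem:vanish}, the probability that $F_a$ vanishes on a component of positive dimension is $O(q^{-d-1})$. There are $O(q^{s^2})$ choices of $\mu,y^1,\dots,y^s$. So with probability $1-O(1/q)$, for every such choice and every $a\leq s$, the common zero set of $F_1,\dots,F_a$ has dimension at most $s-a$. In that case any $a\leq s$ vertices of $Y$ have at most $k_\mu^aq^{s-a}$ common neighbours in $X_\mu$.

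If $y^1$ and $y^2$ lie in the same $Y_i$, then $F_1-F_2$ has degree at most $d$. Replacing $F_1$ by $F_1-F_2$ improves the bound for $a=s$ to $dk_\mu^{s-1}\leq k_\mu^s/(4s)$. Summing over $\mu$ proves the claim.
\end{proofclaim}

\begin{claim}\label{claim:X}
With probability $1-o(1)$ there is a set $X_0\subseteq X$ of size at most $\sqrt q$ such that the vertices of $X\setminus X_0$ satisfy~\ref{G3} in $H$.
\end{claim}

\begin{proofclaim}
The neighbourhood in $Y_i$ of a vertex $x\in X_\mu$ is the zero set of $f_\mu((i,\cdot);x)$, a random polynomial of degree $s-1$ in $s$ variables. For fixed $i$, the polynomials of two distinct vertices of $X$ are independent. Call the two vertices a \emph{bad pair} if, for some $i$, one of their polynomials is zero or their zero sets share a component. Such a component has dimension $s-1\geq2$. By Lemma~\ref{lem:vanish}, a pair is bad with probability $O(q^{-\binom{s+1}{2}})=O(q^{-2s})$.

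So the expected number of bad pairs is $O(1)$. Let $X_0$ be their union; then $|X_0|\leq\sqrt q$ with probability $1-o(1)$. A vertex outside $X_0$ has at most $(s-1)q^{s-1}$ neighbours in each $Y_i$, and two such vertices have at most $(s-1)^2q^{s-2}$ common neighbours there.
\end{proofclaim}

We now find the blocks. Consider the $q^{2s-1}$ lines
\[
\lambda=\{(z,a+zb):z\in\Fq\},\qquad a\in\Fq^s,\quad b\in\Fq^{s-1}\times\{0\}.
\]
Each of them meets each $Y_i$ exactly once, and $q^{s-1}$ of them pass through each point of $Y$. Let $X(\lambda)$ be the set of all $x\in X_\mu$, over all $\mu$, such that $f_\mu(\cdot\,;x)$ vanishes on $\lambda$. Then $H$ is complete between $X(\lambda)$ and $\lambda\cap Y$. Call $\lambda$ \emph{full} if $|X(\lambda)|\geq t$.

For a fixed line, write
\[
f_\mu\big((z,a+zb);x\big)=\sum_{j=0}^{s-1}z^jh_{\mu,j}(x).
\]
Each $h_{\mu,j}$ is the coefficient of $y_0^j$ in $f_\mu$ plus a linear combination of those $g_{\mu,\alpha}$ that were chosen with degree $d$. So $h_{\mu,0},\dots,h_{\mu,s-1}$ are independent random polynomials of degree $k_\mu$, and $X(\lambda)\cap X_\mu$ is their common zero set in $\Fq^s$. By Lemma~\ref{lem:split} and the independence of the $f_\mu$, each line is full with probability at least some constant $\gamma>0$. Therefore, with probability at least $\gamma/2$, at least $\gamma q^{2s-1}/2$ lines are full.

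Say that distinct lines $\lambda,\lambda'$ \emph{conflict} if they meet in a point of $Y$ and $X(\lambda)\cap X(\lambda')\neq\emptyset$. For fixed $x\in X_\mu$, the polynomial $f_\mu(\cdot\,;x)$ is a random polynomial of degree $s-1$. Vanishing on two given intersecting lines imposes $2s-1$ independent linear conditions on it, as one sees by taking the lines as coordinate axes. So the expected number of conflicting pairs is
\[
O\big(q^s\cdot q^{2(s-1)}\cdot q^s\cdot q^{-(2s-1)}\big)=O(q^{2s-1}).
\]
By Markov's inequality, with probability at least $1-\gamma/4$ there are $O(q^{2s-1})$ conflicting pairs.

Fix an outcome in which these last two events and the conclusions of Claims~\ref{claim:Y} and~\ref{claim:X} all hold. By~\ref{G1}, every full line has $|X(\lambda)|=t$. The graph of conflicts between full lines has bounded average degree, so there are $\Omega(q^{2s-1})$ full lines of which no two conflict. For these lines, the complete bipartite graphs between $X(\lambda)$ and $\lambda\cap Y$ are edge-disjoint; call them blocks. Each vertex of $X$ lies in at most $|Y_1|=q^s$ blocks. Hence $\Omega(q^{2s-1})$ blocks remain when we delete $X_0$ and all blocks meeting it. Two points determine a line, so the union of any collection of the remaining blocks satisfies \ref{G1}--\ref{G3}.

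It remains to arrange~\ref{G4} and to have exactly $n$ blocks. For a set $M$ of vertices let $\beta(M)$ be the number of blocks contained in $M$. Choose a non-empty set $V$ of vertices maximising $\rho:=\beta(V)/|V|^{3/2}$. Comparison with the whole vertex set gives $\rho=\Omega(q^{s/2-1})$, while \ref{G1} and~\eqref{eq:kst} give $\rho=O(|V|^{1/2-1/s})$. As $s\geq3$, it follows that $|V|=\Omega(q^s)$, and so $\beta(V)\geq\eta q^{2s-1}$ for a constant $\eta>0$. If $M\subseteq V$ and $|M|\leq|V|/2$, then the number of blocks in $V$ that meet both $M$ and $V\setminus M$ is at least
\[
\rho\big(|V|^{3/2}-|M|^{3/2}-|V\setminus M|^{3/2}\big)\geq\rho|M|\big(|V|^{1/2}-|M|^{1/2}\big)=\Omega(q^{s-1}|M|).
\]

Given a large $n$, let $q$ be the least power of $p$ with $\eta q^{2s-1}\geq n$. Then $n=\Theta(q^{2s-1})$ and $n\leq\beta(V)\leq q^{2s-1}$. Let $G$ be the graph on $V$ formed by a uniformly random set of $n$ of the blocks in $V$. By Chernoff's inequality for the hypergeometric distribution, a given set $M$ violates~\ref{G4}, with a suitably small constant, with probability at most $\exp(-\Omega(q^{s-1}|M|))$. There are $\exp(O(k\log q))$ sets $M$ of size $k$, so~\ref{G4} holds with probability $1-o(1)$.
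\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In view of Theorem~\ref{thm:lower}, only the upper bound is needed. Let $r$ be large in terms of $s$, let $n$ be large in terms of $r$, and put $t:=r-1$ and $w:=\lceil r/2\rceil$. Let $G$ be given by Theorem~\ref{thm:turan}, with a set $E$ of $n-(2w+s+1)$ blocks. We identify $[n]$ with the disjoint union
\[
E\cup\{c\}\cup D_1\cup D_2\cup\{u_1,\dots,u_s\},\qquad |D_1|=|D_2|=w.
\]
The vertices of $Y_1\cup\dots\cup Y_{s-1}$ have \emph{type}~1, and the other vertices of $Y$ have \emph{type}~2. For a block $e$, let $X(e)$ and $Y(e)$ be its two vertex classes, so that $Y(e)$ has $s-1$ vertices of each type. For a vertex $v$, let $E_v$ be the set of blocks containing $v$. Applying~\ref{G4} to single vertices gives a constant $\delta>0$ with $|E_v|\geq\delta q^{s-1}$ for all $v$.

Let $\F_0$ consist of the following sets:
\begin{itemize}
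\item $A_x:=E_x$ for every $x\in X$;
\item $B_y:=(E\setminus E_y)\cup\{c\}\cup D_i$ for every $y\in Y$, where $i$ is the type of $y$;
\item $U_j:=E\cup\{u_j\}$ for every $j\in[s]$, and $Z:=[n]\setminus\{c\}$;
\item $\{c\}$, and $\{d\}$ for every $d\in D_1\cup D_2$.
\end{itemize}
If $xy$ is not an edge of $G$, then $A_x\subseteq B_y$. If it is an edge, then $A_x\setminus B_y=\{e\}$, where $e$ is the unique block containing it. Two vertices in the same class share $O(q^{s-2})$ blocks by~\ref{G3}. So the sets $A_x$ are pairwise incomparable, as are the sets $B_y$. We also note that
\begin{equation}\label{eq:outside}
|N(y)\cap X(e)|\leq t/(4s)\qquad\text{for every block $e$ and every $y\in Y\setminus Y(e)$}.
\end{equation}
To see this, apply~\ref{G1} to $y$ and $s-1$ vertices of $Y(e)$, one of which lies in the same $Y_i$ as $y$.

\begin{claim}\label{claim:free}
The family $\F_0$ is induced $P_{s,r}$-free.
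\end{claim}

\begin{proofclaim}
Suppose that $(L,\mathcal U;\mathcal D,W)$ is a witness in $\F_0$. The set $W$ and the members of $\mathcal U$ are not minimal in $\F_0$, so each is $Z$, some $U_j$ or some $B_y$. The members of $\mathcal D$ are not maximal, so each is a singleton, some $A_x$ or some $U_j$.

If $Z\in\mathcal U$, then $\mathcal D\subseteq\{\{c\}\}$, which is impossible. Suppose that some $U_j$ belongs to $\mathcal U$. Then $W\neq Z$, because $L\subseteq U_j\subseteq Z$. So $\mathcal D$ contains none of $U_1,\dots,U_s$. It contains no $A_x$ either, as $A_x\subseteq U_j$. Hence $\mathcal D$ consists of singletons inside $W$, and $|\mathcal D|\leq w+1<r$.

So $\mathcal U=\{B_{y_1},\dots,B_{y_s}\}$. If $A_x\in\mathcal D$, then $x$ is a common neighbour of $y_1,\dots,y_s$. There are at most $w$ singletons in $\mathcal D$, and there are none unless $y_1,\dots,y_s$ all have the same type, in which case two of them lie in the same $Y_i$. If $\mathcal D$ contains some $U_j$, then it contains no $A_x$, and $|\mathcal D|\leq s+w<r$. Otherwise \ref{G1} gives $|\mathcal D|\leq\max\{t,\,t/(4s)+w\}<r$. In each case we have a contradiction.
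\end{proofclaim}

Call $S\subseteq[n]$ \emph{special} if $S\cap E$ is $\emptyset$, $E$, some $E_x$ with $x\in X$, or some $E\setminus E_y$ with $y\in Y$. All members of $\F_0$ are special.

\begin{lemma}\label{lem:sat}
If $S\subseteq[n]$ is not special, then $\F_0\cup\{S\}$ contains a witness.
\end{lemma}

The lemma implies the theorem. Indeed, by Claim~\ref{claim:free} we can extend $\F_0$ to an induced $P_{s,r}$-saturated family $\F$. By Lemma~\ref{lem:sat} every member of $\F$ is special, and so
\[
|\F|\leq 2^{2w+s+1}(|X|+|Y|+2)=O(q^s)=O\big(n^{s/(2s-1)}\big).
\]

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
We distinguish six cases.

\smallskip
\emph{First case: $D_1\cup D_2\subseteq S$.}
Choose $e\in E\setminus S$ and $x\in X(e)$. Let $\mathcal D$ consist of $r$ of the $2w$ singletons in $D_1\cup D_2$. Then $(A_x,\{U_1,\dots,U_s\};\mathcal D,S)$ is a witness.

\smallskip
\emph{Second case: $S\subseteq A_x$ for some $x\in X$.}
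As $S$ is not special, there are blocks $e\in A_x\setminus S$ and $f\in S$. Let $\mathcal U$ consist of $A_x$ and the $s-1$ sets $B_y$ with $y\in Y(e)$ of type~1. This is an antichain, and its members contain $S$ because $A_x\setminus B_y=\{e\}$.

Let $y'\in Y(f)$ have type~2, so that $S\not\subseteq B_{y'}$. The blocks $e$ and $f$ are edge-disjoint and both contain $x$, so $y'\notin Y(e)$. Consider the singletons in $D_2$ together with the sets $A_{x'}$ for $x'\in X(e)\setminus N(y')$; note that $x'\neq x$. They form an antichain of subsets of $B_{y'}$, and none of them lies in a member of $\mathcal U$. By~\eqref{eq:outside} there are at least $w+t-t/(4s)\geq r$ of them. If $\mathcal D$ consists of any $r$ of them, then $(S,\mathcal U;\mathcal D,B_{y'})$ is a witness.

\smallskip
\emph{Third case: $B_y\subseteq S$ for some $y\in Y$.}
As $S$ is not special, there are blocks $e\in E_y\cap S$ and $f\in E_y\setminus S$. Let $\mathcal D$ consist of $B_y$ and the $t$ sets $A_x$ with $x\in X(e)$. This is an antichain of $r$ subsets of $S$, because $A_x\setminus B_y=\{e\}$.

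Since $2s-3\geq s$, we can choose distinct $y_1,\dots,y_s\in Y(e)\setminus\{y\}$. By~\ref{G2} none of them lies in $Y(f)$. So by~\eqref{eq:outside} some $x'\in X(f)$ is adjacent to none of them. As $f\in A_{x'}\setminus S$, we obtain the witness $(A_{x'},\{B_{y_1},\dots,B_{y_s}\};\mathcal D,S)$.

\smallskip
From now on, assume that none of the first three cases applies, and put
\[
X^*:=\{x\in X:A_x\subseteq S\},\qquad Y^*:=\{y\in Y:S\subseteq B_y\}.
\]
Then $S$ is incomparable with $A_x$ for $x\notin X^*$, and with $B_y$ for $y\notin Y^*$. There is no edge of $G$ between $X^*$ and $Y^*$.

\smallskip
\emph{Fourth case: $|X^*|\leq1$ or $|Y^*|\leq1$.}
We first find a block $e$ with no vertex in $X^*\cup Y^*$. If $|X^*|\leq 1$, then some $e\in E\cap S$ avoids $X^*$, since $S$ is not special, and every block in $S$ avoids $Y^*$. Likewise, if $|Y^*|\leq1$, then some $e\in E\setminus S$ avoids $Y^*$, and every block outside $S$ avoids $X^*$. Let $\mathcal A:=\{A_x:x\in X(e)\}$, which has $r-1$ members.

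If $c\notin S$, let $\mathcal U$ consist of any $s$ of the sets $B_y$ with $y\in Y(e)$. Then $(\{c\},\mathcal U;\mathcal A\cup\{S\},Z)$ is a witness. If $c\in S$, choose $i\in\{1,2\}$ and $d\in D_i\setminus S$; this is possible because the first case does not apply. Let $\mathcal U$ consist of $S$ and the $s-1$ sets $B_y$ with $y\in Y(e)$ of type $3-i$. Then $(\{c\},\mathcal U;\mathcal A\cup\{\{d\}\},Z)$ is a witness.

\smallskip
\emph{Fifth case: $2\leq|Y^*|\leq\delta q^{s-1}/2$.}
Take distinct $y,y'\in Y^*$. Among the at least $\delta q^{s-1}$ blocks containing $y'$, at most $|Y^*|$ contain a second vertex of $Y^*$, by~\ref{G2}. These blocks have pairwise disjoint classes in $X$, so by~\ref{G3} only $O(q^{s-2})$ of them contain a neighbour of $y$. Hence there is a block $e$ with $Y(e)\cap Y^*=\{y'\}$ and $X(e)\cap N(y)=\emptyset$.

As $X(e)\subseteq N(y')$ is disjoint from $X^*$, the family $\mathcal D:=\{S\}\cup\{A_x:x\in X(e)\}$ is an antichain of $r$ subsets of $B_y$. Choose distinct $y_1,\dots,y_s\in Y(e)\setminus\{y'\}$. No member of $\mathcal D$ lies in any $B_{y_a}$. By~\ref{G3}, some $x'\in N(y)$ is adjacent to none of $y_1,\dots,y_s$. Then $(A_{x'},\{B_{y_1},\dots,B_{y_s}\};\mathcal D,B_y)$ is a witness.

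\smallskip
\emph{Sixth case: $|X^*|\geq2$ and $|Y^*|>\delta q^{s-1}/2$.}
Take distinct $x,x'\in X^*$ and put
\[
X':=X\setminus X^*,\qquad Y':=Y\setminus(Y^*\cup N(x)).
\]
It suffices to find $s-1$ vertices $y_1,\dots,y_{s-1}\in Y'$ with $r+t$ common neighbours in $X'$. Indeed, given these, fix any $y\in N(x)$. By~\ref{G1}, some $r$ of the common neighbours, say $x_1,\dots,x_r$, are not adjacent to $y$. Then
\[
\big(A_x,\{S,B_{y_1},\dots,B_{y_{s-1}}\};\{A_{x_1},\dots,A_{x_r}\},B_y\big)
\]
is a witness.

Suppose that there are no such $s-1$ vertices. We apply~\eqref{eq:kst} in two ways, using $q^s=o(q^{2s-2})$ each time. First, with $s-1$ and $r+t$ in place of $s$ and $r$, it shows that every $Q\subseteq Y'$ of size $\Omega(q^{s-1})$ satisfies
\begin{equation}\label{eq:few}
e(Q,X')=O\big(|Q|\,q^{s-1-1/(s-1)}+q^s\big)=o\big(q^{s-1}|Q|\big).
\end{equation}
Second, together with~\ref{G1}, it shows that if a set $Q\subseteq Y$ of size $\Omega(q^{s-1})$ sends $\Omega(q^{s-1}|Q|)$ edges to a set $R\subseteq X$, then $|R|=\Omega(q^s)$.

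All edges at $Y^*$ go to $X'$, so $|X'|=\Omega(q^s)$. The set $N(x')\setminus N(x)$ is contained in $Y'$, and has size $\Omega(q^{s-1})$ by~\ref{G3}. By~\eqref{eq:few} almost all of its edges go to $X^*$, so also $|X^*|=\Omega(q^s)$.

Thus both $X'\cup Y^*$ and its complement have $\Omega(q^s)$ vertices. By~\ref{G4}, $\Omega(q^{2s-1})$ blocks meet both sets, and each of these blocks has an edge between them. There are no edges between $X^*$ and $Y^*$, so $e(Y\setminus Y^*,X')=\Omega(q^{2s-1})$. By~\ref{G3}, only $O(q^{2s-2})$ edges meet $N(x)$. Hence $e(Y',X')=\Omega(q^{2s-1})$, which contradicts~\eqref{eq:few} for $Q=Y'$.
\end{proof}

\section{Concluding remarks}

Call $\alpha$ a \emph{saturation exponent} if $\sat^*(n,P)=\Theta(n^\alpha)$ for some poset $P$. The numbers $0$, $\frac12$ and $1$ are saturation exponents, and Theorem~\ref{thm:fpst} excludes the interval $(0,\frac12)$. Theorem~\ref{thm:main} shows that the reciprocal of the Zarankiewicz exponent $2-1/s$ is a saturation exponent for every $s\geq3$. This suggests an analogue of the rational exponents problem for graphs.

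\begin{question}
Is every rational number in $[\frac12,1]$ a saturation exponent?
\end{question}

It would already be interesting to know whether the saturation exponents have a limit point other than $\frac12$.

\smallskip

Theorem~\ref{thm:lower} holds for all $r\geq2$, but our construction needs $r$ to be very large in terms of $s$. We do not know the order of $\sat^*(n,P_{s,s})$.

\smallskip

Finally, all the exponents found here are smaller than $1$. The question of Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os~\cite{klmpp} whether $\sat^*(n,P)=O(n)$ for every poset $P$ is not settled by our results.

\end{document}
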